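\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title{Travertine domes without circular symmetry:\\ exact shapes and a sharp threshold for creasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth, steadily rising travertine domes of the laminar
thin-film growth model, for a summit pond of arbitrary smooth outline and
overflow. A smooth dome exists if and only if one local inequality holds
along the rim. It is then unique and convex, and we obtain it as a
hypergeometric series. The known circular profile is the universal limit of
the flanks, with a drift of order $R^{1/3}$ and log-periodic lobes of order
$R^{1/6}$ at radius $R$. When the inequality fails, the steady surface creases
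at a finite depth without any surface tension, and no initial landscape can
evolve smoothly for all time.
\end{abstract}

\maketitle

Where a carbonate spring discharges slowly, it can build a mound of travertine
with a pond at its summit. Water spills over the rim and drains down the flanks
as a thin film, depositing the mineral that steers its later course. The rim
need not be a circle, and the water need not cross it evenly. Whether the
growing mound forgets such irregularities or sharpens them is a nonlinear free
boundary problem in three dimensions.

Analytical work on these landforms has relied on symmetry. Using the growth law
of Wooding~\cite{WOOD91}, Goldenfeld, Chan and Veysey~\cite{GCV06} showed that
a circular dome rising without change of shape has radius
\begin{equation}
r=r_0\sqrt{\sin\theta/\cos^3\theta}
\label{circ}
\end{equation}
where its inclination is $\theta$. They traced the fluting of real domes to
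capillary break-up of the film. Chan and Goldenfeld~\cite{CG07} went on to
study perturbations of the radial profile. The ideal shapes of
stalactites~\cite{SHOR05} and stalagmites~\cite{SZYM25} are also surfaces of
revolution, while irregular travertine landscapes have been studied by
simulation~\cite{GCV06,VG08}.

In this Letter we remove the assumption of symmetry from the model behind
Eq.~(\ref{circ}), and solve the steady problem with no restriction to nearly
circular shapes. We determine exactly which ponds support a smooth dome
[Eq.~(\ref{crit})], construct these domes [Eq.~(\ref{series})], and show that
all of them approach Eq.~(\ref{circ}) at rates that cannot be improved
[Eq.~(\ref{far})]. For every other pond, smooth growth breaks down in finite
time.

The key step is an exact mapping of the dome problem onto one-dimensional gas
dynamics, with depth in the role of time. This lets us borrow Lax's Riccati
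equation~\cite{LAX64} and the hodograph method of Chaplygin~\cite{CF48}. Our
criterion is the counterpart of the no-compression condition that Chen, Pan and
Zhu~\cite{CPZ17} proved for polytropic gases, and of the inlet condition of
Wang and Xin~\cite{WX15} for supersonic nozzles. In erosional landscapes, ridges
have previously been compared with shocks~\cite{ANAN23}.

\smallskip
\noindent {\it Ponds of arbitrary outline:-\/}
Write the surface as $z=v_tt-f(\bx,t)$, where $v_t$ is the rise velocity of the
rim and $f$ is the depth below it. Put $p=|\nabla f|=\tan\theta$, and let
\[
\bN=\nabla f/p=(\cos\phi,\sin\phi),\quad \bT=(-\sin\phi,\cos\phi)
\]
be the downhill and contour directions in plan view.

We keep the physical assumptions of Ref.~\cite{GCV06}. The film is laminar and
quasi-steady, it flows as it would on the local tangent plane, and capillarity
is neglected. Water therefore follows the steepest descent, as in classical
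erosion models~\cite{SB72}. A film of thickness $h$ and viscosity $\nu$ carries
a flux $J=gh^3\sin\theta/3\nu$ per unit length of contour, with
$\nabla\cdot(J\bN)=0$. The normal growth velocity $(v_t-f_t)\cos\theta$ equals
$GU$, where $U=J/h$ and $G$ is a constant.

Measure flux in units of $q_0=(3\nu v_t^3/gG^3)^{1/2}$, length in units of
$r_0=Q/2\pi q_0$, where $Q$ is the total discharge, and time in units of
$r_0/v_t$. Eliminating $h$ gives $J=(1-f_t)^{3/2}q(p)$, so that
\begin{equation}
\nabla\cdot\big[(1-f_t)^{3/2}q\,\bN\big]=0,\quad
q(p)=\frac{1}{\sqrt{p(1+p^2)}}.
\label{model}
\end{equation}
For a circular steady dome $rq=1$, which is Eq.~(\ref{circ}). For a general
steady shape, Eq.~(\ref{model}) relates two components of the Hessian of $f$:
\begin{equation}
f_{TT}=a f_{NN},\qquad a\equiv-\frac{d\ln q}{d\ln p}=\frac12+\sin^2\theta .
\label{steady}
\end{equation}
This equation is hyperbolic.

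The rim $\Gamma$ is any smooth simple closed curve, with counterclockwise arc
length $s$ and curvature $\kappa$. On it $f=0$, $\bN$ points outward, and a
smooth overflow $J=J_0(s)>0$ is prescribed, with $\oint J_0\,ds=2\pi$ in our
units. Since $q$ decreases from $\infty$ to $0$, the overflow fixes the slope at
the rim. By a \emph{smooth dome} we mean a $C^2$ solution of
Eq.~(\ref{steady}) with these data and with $p>0$, defined on and everywhere
outside $\Gamma$. Nothing is assumed at infinity.

\smallskip
\noindent {\it Mapping to gas dynamics:-\/}
Label points by their depth $\zeta=f$ and by the stream function $\psi$, which
satisfies $\nabla\psi=q\bT$ and increases by $2\pi$ around the pond. The
position $\bX(\psi,\zeta)$, obtained by following the water from the rim, obeys
\begin{equation}
\bX_\zeta=\bN/p,\qquad \bX_\psi=\bT/q .
\label{frame}
\end{equation}
Equality of the mixed derivatives gives $(1/q)_\zeta=\phi_\psi/p$ and
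$\phi_\zeta=qp_\psi/p^2$. In terms of
\[
\chi=\int_1^p\sqrt a\,\frac{dp}{p},\qquad c=\frac{q}{p\sqrt a},
\]
these relations read
\begin{equation}
\chi_\zeta=c\,\phi_\psi,\qquad \phi_\zeta=c\,\chi_\psi .
\label{gas}
\end{equation}
They are the Lagrangian equations of an isentropic gas with velocity $\phi$ and
sound speed $c$. The functions $\chi$ and $\phi-\psi$ are periodic in $\psi$,
and the rim supplies their values at $\zeta=0$.

The mapping can be reversed. Given a solution of Eq.~(\ref{gas}), integrate
$\bX_\zeta=\bN/p$ from the rim. Then $\partial_\zeta(\bX_\psi-\bT/q)=0$, so both
of Eqs.~(\ref{frame}) hold. Thus $\bX$ is locally invertible, with
$\nabla\zeta=p\bN$ and $\nabla\psi=q\bT$, and $f=\zeta$ solves
$\nabla\cdot(q\bN)=0$.

We use the standard local theory of strictly hyperbolic systems~\cite{LY85}.
Smooth data determine a unique $C^1$ solution on a maximal interval
$0\le\zeta<\zeta_*$. It is smooth, and on compact subintervals it depends
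continuously on the data. If $\zeta_*$ is finite, then $\chi$ or a first
derivative of $(\chi,\phi)$ is unbounded.

We first control the slope. With $D_\pm=\partial_\zeta\mp c\,\partial_\psi$,
Eq.~(\ref{gas}) becomes $D_\pm(\phi\pm\chi)=0$. The flow of each $D_\pm$ maps
the rim diffeomorphically onto each later contour, so the total variations of
$\phi\pm\chi$ over a period are conserved. The variation of $\chi$ around a
contour is therefore bounded independently of depth. Because
$d\chi/d\ln p\ge1/\sqrt2$, so is the ratio of the largest to the smallest slope
on a contour.

Next, the function
\begin{equation}
u(p)=\int_0^p\frac aq\,dp\sim\frac35\,p^{5/2}\quad(p\to\infty)
\label{udef}
\end{equation}
satisfies $u_\zeta=\phi_\psi$. Its average over $\psi$ grows at exactly unit
rate, and this average is attained somewhere on each contour. Together with
the bound on the ratio, this gives
\begin{equation}
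p\asymp(1+\zeta)^{2/5},\qquad c\asymp(1+\zeta)^{-1}
\label{slope}
\end{equation}
throughout $0\le\zeta<\zeta_*$. Here $\asymp$ means that the ratio of the two
sides lies between positive constants. These constants depend only on bounds
for the rim slope and for the total variations of $\phi$ and $\chi$ on the rim.

\smallskip
\noindent {\it The creasing threshold:-\/}
We now show that \emph{a smooth dome exists if and only if}
\begin{equation}
\left|\frac{d\ln J_0}{ds}\right|\le\kappa\,\sqrt{\tfrac12+\sin^2\theta}
\quad\text{everywhere on }\Gamma ,
\label{crit}
\end{equation}
\emph{and that it is then unique and convex.}

Let $A_\pm=(\phi\pm\chi)_\psi$ and $c'=dc/d\chi$. Equation~(\ref{gas}) gives
\[
D_\pm\chi=cA_\mp,\qquad D_\pm A_\pm=\tfrac12c'(A_\pm-A_\mp)A_\pm .
\]
The cross terms cancel in Lax's variables $y_\pm=\sqrt c\,A_\pm$, which obey
$D_\pm y_\pm=-ky_\pm^2$ with
\[
k=-\frac{c'}{2\sqrt c}
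=\frac{\sqrt c}{2\sqrt a}\Big(1+a+\frac{\sin^2\theta\cos^2\theta}{a}\Big).
\]
By Eq.~(\ref{slope}), $k\asymp(1+\zeta)^{-1/2}$. Along a characteristic,
\begin{equation}
y_\pm(\zeta)=\frac{y_\pm(0)}{1+y_\pm(0)\int_0^\zeta k\,d\zeta'} .
\label{ricc}
\end{equation}
Since $d\chi=-d\ln q/\sqrt a$, on the rim we have
$J_0A_\pm=\kappa\mp a^{-1/2}\,d\ln J_0/ds$. Condition~(\ref{crit}) thus says
precisely that $y_\pm(0)\ge0$.

These variables measure the curvature of the surface. From
Eqs.~(\ref{frame}) and (\ref{gas}), $f_{TT}=af_{NN}=pq\phi_\psi$ and
$f_{NT}=pq\chi_\psi/\sqrt a$. With $\mathbf e_\pm=\bT\pm\bN/\sqrt a$, this is
\begin{equation}
\nabla\nabla f=\frac{pq}{2\sqrt c}
\big(y_+\,\mathbf e_+\otimes\mathbf e_++y_-\,\mathbf e_-\otimes\mathbf e_-\big).
\label{hess}
\end{equation}

Suppose that Eq.~(\ref{crit}) holds. By Eq.~(\ref{ricc}), $y_\pm$ stay bounded
and nonnegative, so $\zeta_*=\infty$. Each contour is a closed curve with
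$\phi_\psi\ge0$ and total turning $2\pi$, and is therefore simple and convex.
Consider its support function
\[
H(\phi,\zeta)=\max_\psi\,(\cos\phi,\sin\phi)\cdot\bX(\psi,\zeta).
\]
Following a maximizing point downhill shows that $H$ increases with $\zeta$ at
a rate of at least $1/\max_\psi p$. By Eq.~(\ref{slope}), the contours are
strictly nested and recede to infinity. Hence $\bX$ is injective and proper. Its
image for $\zeta>0$ is both open and closed in the exterior of $\Gamma$, and so
fills it. This constructs a smooth dome. Extended by zero over the pond, $f$ is
convex, because Eq.~(\ref{hess}) is nonnegative and the slope along any line
can only jump upward at the rim.

Suppose instead that $\epsilon\equiv-\min y_\pm(0)>0$, the minimum being taken
over the rim and both signs. The integral in Eq.~(\ref{ricc}) is comparable to
$\sqrt{1+\zeta}-1$ on every characteristic. The denominators must remain
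positive for $\zeta<\zeta_*$, and the solution continues as long as they are
bounded away from zero. These two facts bound $\zeta_*$ from above and below:
\begin{equation}
\sqrt{1+\zeta_*}-1\asymp1/\epsilon .
\label{depth}
\end{equation}
As $\zeta\to\zeta_*$, both $\bX$ and $p$ stay bounded and $y_\pm$ stay bounded
above. The contour curvature $q(y_++y_-)/2\sqrt c$ must therefore become
unbounded below. We call this singularity, an incipient sharp groove, a crease.
Near threshold its depth diverges as $\epsilon^{-2}$.

Finally, take any smooth dome and follow the water from its rim. The resulting
$C^1$ solution of Eq.~(\ref{gas}) is the one just analyzed. The paths cannot
return to the rim, since $f$ increases along them. They cannot reach infinity at
finite depth, by Eq.~(\ref{slope}). The dome therefore contains the whole
solution for $\zeta<\zeta_*$. This proves uniqueness when Eq.~(\ref{crit})
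holds, and contradicts the continuity of $\nabla\nabla f$ when it fails.

For uniform overflow, a smooth dome exists exactly when the pond is convex. For
example, a rim whose radius varies with polar angle $\vartheta$ as
$1+\gamma\cos m\vartheta$, with $m\ge2$ and $0\le\gamma<1$, produces a crease
exactly when $\gamma>1/(1+m^2)$. A circular pond also produces one if its
overflow is sufficiently uneven.

\smallskip
\noindent {\it Exact shapes:-\/}
Convexity allows us to describe a dome by its Legendre transform,
\[
\Phi(p,\phi)=\max_{\bx}\,\big[\,p\,\bN(\phi)\cdot\bx-f(\bx)\big].
\]
Assume first that Eq.~(\ref{crit}) is strict, so that $A_\pm>0$ everywhere. Then
$\phi$ is a coordinate on each contour, and at fixed $\phi$ we have
$d\chi/d\zeta=cA_+A_-/\phi_\psi>0$. Hence $(p,\phi)$ are global coordinates on
the dome, which is recovered from
\begin{equation}
\bx=\Phi_p\bN+\frac{\Phi_\phi}{p}\,\bT,\qquad f=p\Phi_p-\Phi .
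\label{inverse}
\end{equation}
The Hessians of $f$ and $\Phi$ are inverse matrices. Equation~(\ref{steady})
thus becomes $\Phi_{pp}=a(\Phi_p/p+\Phi_{\phi\phi}/p^2)$, or
\begin{equation}
(q\Phi_p)_p=\frac{aq}{p^2}\,\Phi_{\phi\phi}.
\label{linear}
\end{equation}
This is a \emph{linear} wave equation on the cylinder $(\chi,\phi)$, with
characteristics $\phi\pm\chi=\mathrm{const}$. The rim is a closed spacelike
curve there, $|d\chi/d\phi|<1$, so $\Phi$ has a unique smooth continuation as a
solution for all $p>0$. We expand this continuation in a Fourier series.

With $\mathcal D=p\,d/dp$, a mode $F(p)e^{im\phi}$ satisfies
\[
(2\mathcal D^2-3\mathcal D+m^2)F+p^2(2\mathcal D^2-5\mathcal D+3m^2)F=0 .
\]
The roots of the two quadratics are, respectively,
\[
\lambda_\pm=\frac{3\pm\sqrt{9-8m^2}}4,\qquad
\mu_\pm=\frac{5\pm\sqrt{25-24m^2}}4 .
\]
Substituting a series in $p^{-2}$ gives the solutions
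\begin{equation}
F_m^\pm=p^{\mu}\,{}_2F_1\Big(\frac{\lambda_+-\mu}2,\frac{\lambda_--\mu}2;
\frac94-\mu;-\frac1{p^2}\Big),
\label{hyper}
\end{equation}
where $\mu=\mu_\pm$. Their Wronskian
$q(F_m^-\partial_pF_m^+-F_m^+\partial_pF_m^-)$ is constant, and the limit
$p\to\infty$ shows that it equals $\mu_+-\mu_-\ne0$. Therefore
\begin{equation}
\Phi=\sum_{m=-\infty}^{\infty}\big[C_m^+F_m^+(p)+C_m^-F_m^-(p)\big]e^{im\phi},
\label{series}
\end{equation}
and the series converges locally uniformly with all its derivatives.

To find the coefficients, note that for any second solution $\Psi$ of
Eq.~(\ref{linear}) the form
\[
q(\Psi\Phi_p-\Phi\Psi_p)\,d\phi+\frac{aq}{p^2}(\Psi\Phi_\phi-\Phi\Psi_\phi)\,dp
\]
is closed. Take $\Psi=Fe^{-im\phi}$ with $F=F_m^\mp$, and equate the integrals
over a circle $p=\mathrm{const}$ and over the rim. On the rim,
Eq.~(\ref{inverse}) gives $\Phi_p=\bx\cdot\bN$, $\Phi=p\,\bx\cdot\bN$ and
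$\Phi_\phi=p\,\bx\cdot\bT$. The result is
\begin{multline}
C_m^\pm=\oint_\Gamma\frac{e^{-im\phi}}{2\pi(\mu_\pm-\mu_\mp)}
\Big[q\,(F-pF_p)\,\bx\cdot\bN\,d\phi\\
+\frac{aq}{p}F\,(\bx\cdot\bT+im\,\bx\cdot\bN)\,dp\Big].
\label{coef}
\end{multline}
Equations~(\ref{inverse}) and (\ref{hyper})--(\ref{coef}) give the entire dome
by quadratures of its rim data.

The lowest modes simplify, because $F_0^-=1$ and $F_{\pm1}^-=p$. These two
solutions represent vertical and horizontal translations. For $C_0^+$ the
bracket in Eq.~(\ref{coef}) is $-\bx\cdot d(q\bT)$, whose integral is
$\oint J_0\,ds=2\pi$. Thus $C_0^+=2/5$ \emph{for every rim}. By the Wronskian,
$\tfrac25F_0^+$ differs by a constant from $\Phi_0(p)=\int_0^pdp/q$, which is
the circular dome.

For $C_1^+$, the bracket multiplied by $e^{-i\phi}$ is $-i(x_1-ix_2)\,dP$, where
$P(p)=\int_p^\infty aq\,dp$. After an integration by parts, the modes $m=\pm1$
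combine into $F_1^+\,\bb\cdot\bN+p\,\bx_0\cdot\bN$, where $\bx_0$ is a constant
vector and
\begin{equation}
\bb=\frac2\pi\oint_\Gamma P(p)\,\bN\,ds .
\label{drift}
\end{equation}

Rims on which Eq.~(\ref{crit}) is somewhere an equality are limits of strict
ones. To see this, replace $\phi$ by $(1-\delta)\phi+\delta\psi$ and $\chi$ by
$(1-\delta)\chi$, which makes $d\phi\pm d\chi>0$. Multiply $ds$ by
$1+\mathbf v\cdot\bT$, with $\mathbf v=O(\delta)$ chosen to close the curve.
This is possible because $\oint\bT\otimes\bT\,ds$ is invertible. A dilation by
$1+O(\delta)$ restores the discharge. As $\delta\to0$, the domes converge on
bounded ranges of depth. Their transforms converge locally uniformly, since
$|\bX|=O(\zeta^{3/5})$ confines the maximum in $\Phi$ to bounded depth. Hence
Eqs.~(\ref{series})--(\ref{drift}) give the Fourier series of $\Phi$ for every
smooth dome, whenever $p$ exceeds the largest rim slope.

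Linearity also yields a superposition principle. If two strictly convex ponds
have the same rise velocity and the same uniform overflow per unit length,
their transforms (in a common length unit) have the same domain and may be
added. The dome on the Minkowski sum of the ponds is then the Minkowski sum of
the two domes.

\smallskip
\noindent {\it Universality of the flanks:-\/}
Let $R\sim(5\zeta/3)^{3/5}$ be the radius of the circular dome~(\ref{circ}) at
depth $\zeta$ below its apex. We show that \emph{the contours of every smooth
dome satisfy}
\begin{multline}
H=R+R^{1/3}\,\bb\cdot\bN+R^{1/6}S\big(\phi,\tfrac23\ln R\big)\\
+\bx_0\cdot\bN+O(R^{-1/9}),
\label{far}
\end{multline}
uniformly in $\phi$. Here
\[
S(\phi,\sigma)=\sum_{|m|\ge2}
\big(C_m^+e^{i\omega_m\sigma}+C_m^-e^{-i\omega_m\sigma}\big)e^{im\phi}
\]
converges absolutely, and $\omega_m=\tfrac14\sqrt{24m^2-25}$.

We need estimates that are uniform in $m$. For $|m|\ge2$, write the $m$th
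Fourier coefficient of $\Phi$ as $p^{5/4}Y_m(\sigma)$, with $\sigma=\ln p$.
Setting $\eta=1/(1+p^2)$, we have
\begin{equation}
Y_m''+\omega_m^2Y_m=\eta\big[(m^2-\tfrac54)Y_m-Y_m'\big].
\label{osc}
\end{equation}
The quantity $\Omega_m^2=\omega_m^2-\eta(m^2-\frac54)$ increases with $\sigma$
and lies between $m^2/3$ and $3m^2/2$. It follows that
$E_m=|Y_m|^2+|Y_m'|^2/\Omega_m^2$ obeys
\[
E_m'=-\big[2\eta+(\ln\Omega_m^2)'\big]\,|Y_m'|^2/\Omega_m^2\le0 .
\]
Being convex, $\Phi$ is locally Lipschitz. By Parseval's identity we can
therefore choose a large $\sigma_1$ for which $e_m=E_m(\sigma_1)^{1/2}$
satisfies $\sum m^2e_m^2<\infty$.

For $\sigma\ge\sigma_1$, the amplitudes
$Z_m^\pm=\frac12e^{\mp i\omega_m\sigma}(Y_m\pm Y_m'/i\omega_m)$ are bounded by
$e_m$. By Eq.~(\ref{osc}), their derivatives are $O(|m|e_mp^{-2})$. Their limits
are $C_m^\pm$, so
\[
|Z_m^\pm-C_m^\pm|\le Ke_m\min(1,|m|p^{-2}),
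\]
where $K$ denotes constants that depend only on the dome. The Cauchy--Schwarz
inequality gives $\sum e_m\min(1,|m|\delta)\le K\delta^{1/2}$ for every
$\delta>0$. The errors above thus sum to $O(1/p)$. The same bound shows that
$S$ converges absolutely and is H\"older continuous in $\sigma$ with exponent
$1/2$. Consequently $\Phi=\Phi_0+pB$, where
\begin{equation}
B=(p^{1/2}\bb+\bx_0)\cdot\bN+p^{1/4}S(\phi,\ln p)+O(p^{-3/4}).
\label{B}
\end{equation}

It remains to pass from fixed slope to fixed depth. The definition of $\Phi$
implies
\[
H=\min_p\,[M(p)+B(p,\phi)],\qquad M=(\Phi_0+\zeta)/p .
\]
The minimum is attained at the slope of a contour point whose normal is
$\bN(\phi)$. Since $M_p=(u-\zeta)/p^2$, the function $M$ alone has its minimum
where $u(\bar p)=\zeta$, and $M(\bar p)=1/q(\bar p)=R$. Equation~(\ref{slope})
places the true minimizer in a range $p\asymp\bar p$. In that range, with
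$\Delta=|p-\bar p|$,
\begin{align*}
M(p)-R&\ge K^{-1}\bar p^{-1/2}\Delta^2,\\
|B(p)-B(\bar p)|&\le K\big(\bar p^{-1/2}\Delta+\bar p^{-1/4}\Delta^{1/2}
+\bar p^{-3/4}\big).
\end{align*}
Optimizing over $\Delta$ gives
\[
R+B(\bar p)-K\bar p^{-1/6}\le H\le R+B(\bar p).
\]
Inserting $\bar p=R^{2/3}[1+O(R^{-4/3})]$ in Eq.~(\ref{B}) proves
Eq.~(\ref{far}).

At leading order, the flanks thus depend on the pond only through its total
discharge. The next term is a sideways drift, which by Eq.~(\ref{drift})
vanishes for uniform overflow. The lobes decay relative to the radius as
$R^{-5/6}$, but grow in absolute size.

The exponent $1/6$ is sharp in a strong sense: \emph{if the contours lie within
$o(R^{1/6})$ of concentric circles, the dome is exactly circular.} Indeed, the
Fourier components of Eq.~(\ref{far}) then force $\bb=0$ and $C_m^\pm=0$ for
$|m|\ge2$. The deep part of the dome is a translate of Eq.~(\ref{circ}), and
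uniqueness for Eq.~(\ref{gas}), run upward, extends the symmetry to the rim.

\smallskip
\noindent {\it Time-dependent growth:-\/}
One might hope that a deposit could avoid the crease by growing unsteadily. We
show that \emph{if Eq.~(\ref{crit}) fails, then Eq.~(\ref{model}) has no $C^2$
solution outside the pond with $p>0$ and $J>0$ throughout $0\le t\le3\zeta_*$,
whatever the initial landscape.} The rim data are held fixed.

Suppose that $f$ is such a solution for $0\le t\le t_1$. In expanded form,
\[
f_{TT}-af_{NN}-\frac{3p}{2(1-f_t)}\,\bN\cdot\nabla f_t=0 .
\]
Compare it with the steady solution by setting
$w=f(\bX(\psi,\zeta),t)-\zeta$. The rim conditions make $w$ and its first
derivatives vanish at $\zeta=0$. Subtract the equations for the two solutions.
Their coefficients are smooth functions of first derivatives, so on compact
sets they differ by $O(|\partial w|)$. Using Eq.~(\ref{frame}), we find
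\[
w_{\zeta\zeta}+2\beta w_{\zeta t}-c^2w_{\psi\psi}=O(|\partial w|),
\]
where $c$ and $\beta=3/(4a)\le3/2$ are evaluated on the steady solution.

Put $V=w_\zeta+\beta w_t$ and $\rho=V^2+\beta^2w_t^2+c^2w_\psi^2$. Multiplying
by $2V$ gives
\[
\rho_\zeta+j_t-(2c^2w_\psi V)_\psi=O(\rho),\quad
j=\beta(w_\zeta^2+c^2w_\psi^2),
\]
and $0\le j\le2\beta\rho\le3\rho$. The energy
$\mathcal E(\zeta)=\int_{3\zeta}^{t_1}\!\oint\rho\,d\psi\,dt$ therefore obeys
\[
\frac{d\mathcal E}{d\zeta}\le
\oint\big[(j-3\rho)_{t=3\zeta}-j_{t=t_1}\big]\,d\psi+K\mathcal E\le K\mathcal E ,
\]
with $K$ now depending on $f$ and on the compact range of depths considered.
Since $\mathcal E(0)=0$, we conclude that $w=0$ for $3\zeta\le t\le t_1$ and
$\zeta<\zeta_*$. The argument requires $\bX$ to remain outside the pond. This
holds for small $\zeta$, and it persists because $f(\bX,t_1)=\zeta>0$ rules out
a first return to $\Gamma$.

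If $t_1\ge3\zeta_*$, the surface at time $t_1$ thus contains the steady solution
all the way down to its crease. This contradicts the continuity of its
curvature and proves the claim. When Eq.~(\ref{crit}) holds, the same identity
shows that any such smooth evolution coincides with our dome down to depth
$t/3$. (The growing modes of Ref.~\cite{CG07} obey different boundary
conditions.)

These results hold within the fully wetted thin-film model, with a prescribed
rise velocity. Capillarity and hydrostatic pressure gradients will smooth a
crease on small scales, and break-up of the film~\cite{GCV06} limits the range
over which Eq.~(\ref{far}) can be observed. We have not continued the solution
past a crease, and we do not claim that creases account for the flutes seen in
the field. The two mechanisms can be told apart, however. Capillary fluting
needs a thin film, whereas creasing is decided by Eq.~(\ref{crit}), which
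contains only the outline, slope and relative overflow at the rim and can be
tested with no adjustable parameters.

\begin{thebibliography}{99}

\bibitem{WOOD91} R.~A. Wooding, J. Geophys. Res. {\bf 96}, 667 (1991).

\bibitem{GCV06} N. Goldenfeld, P.~Y. Chan, and J. Veysey, Phys. Rev. Lett.
{\bf 96}, 254501 (2006); arXiv:nlin/0601028.

\bibitem{CG07} P.~Y. Chan and N. Goldenfeld, Phys. Rev. E {\bf 76}, 046104
(2007); arXiv:0706.3230.

\bibitem{SHOR05} M.~B. Short, J.~C. Baygents, J.~W. Beck, D.~A. Stone,
R.~S. Toomey, and R.~E. Goldstein, Phys. Rev. Lett. {\bf 94}, 018501 (2005).

\bibitem{SZYM25} P. Szymczak, A.~J.~C. Ladd, M. Lipar, and D. Pekarovi\v{c},
{\it Shapes of ideal stalagmites}, Proc. Natl. Acad. Sci. USA {\bf 122} (2025).

\bibitem{VG08} J. Veysey and N. Goldenfeld, Nature Phys. {\bf 4}, 310 (2008).

\bibitem{LAX64} P.~D. Lax, J. Math. Phys. {\bf 5}, 611 (1964).

\bibitem{CF48} See R. Courant and K.~O. Friedrichs, {\it Supersonic Flow and
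Shock Waves} (Interscience, New York, 1948).

\bibitem{CPZ17} G. Chen, R. Pan, and S. Zhu, SIAM J. Math. Anal. {\bf 49}, 2591
(2017); arXiv:1408.6775.

\bibitem{WX15} C. Wang and Z. Xin, {\it Global smooth supersonic flows in
infinite expanding nozzles}, arXiv:1410.3937.

\bibitem{ANAN23} S.~K. Anand, M.~B. Bertagni, T.~D. Drivas, and A. Porporato,
{\it Self-similarity and vanishing diffusion in fluvial landscapes},
arXiv:2401.04113.

\bibitem{SB72} T.~R. Smith and F.~P. Bretherton, Water Resour. Res. {\bf 8},
1506 (1972). For special solutions of such models, see J.~C. Luke, J. Geophys.
Res. {\bf 79}, 4035 (1974).

\bibitem{LY85} T.-T. Li and W.-C. Yu, {\it Boundary Value Problems for
Quasilinear Hyperbolic Systems} (Duke University, Durham, 1985); A. Majda,
{\it Compressible Fluid Flow and Systems of Conservation Laws in Several Space
Variables} (Springer, New York, 1984), Chap.~2.

\end{thebibliography}

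\end{document}
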